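\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lang}{\mathcal{L}}

\begin{document}
\title{Complexity of polygonal billiards by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Cassaigne, Hubert and Troubetzkoy
which expresses the complexity of the billiard in a convex polygon through
its generalized diagonals. We count in two ways the codes of the orbits
which start at a vertex. The same count works in every simple polygon.
\end{abstract}
\maketitle

\section{Introduction}

Let $Q\subset\R^2$ be a polygon with $r$ vertices. We regard its sides as
open segments. A (finite) billiard \emph{orbit} in $Q$ is a broken line
$x_0x_1\dots x_n$, $n\ge1$, with all $x_i\in\partial Q$. Apart from their
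ends, its links lie in the interior of $Q$. The points
$x_1,\dots,x_{n-1}$ lie on sides, and the law of reflection holds at each
of them.

How many essentially different orbits with $n$ links are there? One answer
counts the \emph{generalized diagonals}, the oriented orbits for which
$x_0$ and $x_n$ are both vertices. The length of such an orbit is its
number of links. Following \cite{CHT} we count each vertex as a diagonal
of length zero, and we do not count the sides. Thus
$$N_c(n):=r+\#\{\text{generalized diagonals of length }1,\dots,n\}.$$

Another answer counts codes. Take the sides of $Q$ as letters, and say that
the orbit $x_0\dots x_n$ \emph{reads} the word $w=w_1\dots w_n$ if
$x_i\in w_i$ for $1\le i\le n$. The starting point $x_0$ is not recorded,
and it may be a vertex. Let $\Lang(n)$ be the set of words of length $n$
read by some orbit. The \emph{complexity} of the billiard is
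$p(n):=\#\Lang(n)$. An orbit which starts on a side can be extended
backwards by one link, so for a side $a$ and $w\in\Lang(n)$,
\begin{equation}\label{e:ext}
aw\in\Lang(n+1)\iff\text{some orbit starting on $a$ reads $w$.}
\end{equation}

Katok proved that both quantities grow subexponentially \cite{K}, and Masur
obtained quadratic upper and lower bounds for the number of generalized
diagonals in a rational polygon \cite{M1,M2}. Cassaigne, Hubert and
Troubetzkoy found that each quantity determines the other
\cite[Theorem 1.1]{CHT}.

\begin{theorem}\label{t:convex}
If $Q$ is a convex polygon, then for all $n\ge1$
$$p(n)=\sum_{j=0}^{n-1}N_c(j).$$
\end{theorem}

They deduced that the complexity of a rational convex polygon is of order
$n^3$. The formula is also the starting point of the exact asymptotics for
regular polygons in \cite{AHT}.

The proof in \cite{CHT} computes the second difference of $p$. It writes
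this difference as a sum over bispecial words, using a formula of Cassaigne
\cite{C}. It then examines how the forward and backward singular curves
meet in the cell of each such word, and applies Euler's formula. The
extensions by Bedaride \cite{B} and by Gutkin and Tabachnikov \cite{GT}
follow the same plan.

We compute the first difference instead, and need none of these three
steps. Consider the pairs $(v,w)$ such that $w\in\Lang(n)$ is read by an
orbit starting at the vertex $v$. Sorted by $w$, they number $p(n+1)-p(n)$.
Sorted by $v$, they number $N_c(n)$. Both counts come down to the fact that
$k$ points cut an open interval into $k+1$ pieces. The proof occupies
Sections \ref{s:lemma} and \ref{s:proof}, and quotes no earlier result.

Krueger, Nogueira and Troubetzkoy observed that the formula does not
require convexity \cite{KNT}. In Section \ref{s:simple}, which is not
needed for Theorem \ref{t:convex}, we recover this by the same count.

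\begin{theorem}\label{t:simple}
The formula of Theorem \ref{t:convex} holds for every polygon bounded by a
simple closed curve.
\end{theorem}

\noindent{\bf Remark:} several ingredients are not new. Unfolding is
classical. The convexity of the set of orbits with a given code goes back
to Katok \cite{K}, and Berstel and Pocchiola \cite{BP} counted Sturmian
words by treating lines as points of a dual plane. Computing $p(n+1)-p(n)$
from one-letter extensions is standard \cite{C}. The partition of the angle
at a vertex by generalized diagonals is used by Scheglov \cite{S}, and our
second count is an exact instance of the relation between partial
complexities and singular orbits studied by Gutkin and Rams \cite{GR}. What
we add is the first count, and the observation that the two counts together
prove the theorem. We have not found this argument in the literature.

\section{A geometric lemma}\label{s:lemma}

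For $w\in\Lang(n)$ let $J(w)\subset\partial Q$ be the set of starting
points of the orbits which read $w$ (see figure \ref{f:unfold}).

\begin{lemma}\label{l:convex}
Let $Q$ be convex and let $w\in\Lang(n)$.
\begin{enumerate}
\item[(a)] The set $J(w)$ is an open arc of $\partial Q$ disjoint from the
side $w_1$.
\item[(b)] For each $x\in J(w)$, the initial directions of the orbits which
start at $x$ and read $w$ form an open interval.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Q_0:=Q$. For $k=1,\dots,n$ let $e_k$ be the copy of the side $w_k$ in
$Q_{k-1}$, and let $Q_k$ be the mirror image of $Q_{k-1}$ in $e_k$. Let
$A_k$ and $B_k$ be the left and right ends of $e_k$, as seen from inside
$Q_{k-1}$. An oriented line passes from $Q_{k-1}$ to $Q_k$ through $e_k$ if
and only if $A_k$ is strictly on its left and $B_k$ strictly on its right.

Let $C$ be the set of oriented lines which satisfy this condition for all
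$k$. An orbit which reads $w$ unfolds to a segment of a line in $C$.
Conversely, a line in $C$ meets each convex polygon $Q_k$ in a single
segment, so it crosses $e_1,\dots,e_n$ in this order. It therefore folds to
an orbit which reads $w$ and starts where the line enters $Q$.

Choose coordinates $(\xi,\eta)$ in which $e_1$ is vertical, with $Q$ on its
left. The lines in $C$ are then the graphs $\eta=\alpha\xi+\beta$, oriented
by increasing $\xi$, which pass below every $A_k$ and above every $B_k$.
These are finitely many strict linear inequalities in $(\alpha,\beta)$.
Hence \emph{$C$ is an open convex subset of the $(\alpha,\beta)$-plane}.

Each line in $C$ crosses the interior of $Q$, so it meets $\partial Q$ in
exactly two points. The exit point is in $w_1$. The entry point is outside
the closure of $w_1$, and it depends continuously on the line. Thus $J(w)$
is connected and disjoint from $w_1$. If a line in $C$ enters $Q$ at $x$,
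and $x'\in\partial Q$ is close to $x$, then the parallel line through $x'$
is still in $C$ and enters $Q$ at $x'$. So $J(w)$ is open, which proves
(a).

The graphs through a given $x\in J(w)$ form a straight line in the
$(\alpha,\beta)$-plane, parametrized by the slope $\alpha$. This line meets
$C$ in an open interval, which proves (b).
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.5]
\fill[gray!25] (0,0)--(2,1)--(3,1)--cycle;
\draw (0,0) rectangle (3,1);
\draw (1,0)--(1,1) (2,0)--(2,1);
\draw[line width=2.2pt] (0,1)--(0,0)--(1,0);
\draw[dashed] (0,0)--(2,1) (0,0)--(3,1);
\node[below left] at (0,0) {$v$};
\node[left] at (0,0.55) {$J(w)$};
\node at (0.4,0.75) {$Q_0$};
\node at (1.45,0.15) {$Q_1$};
\node at (2.6,0.15) {$Q_2$};
\node[left] at (1,0.8) {$e_1$};
\node[right] at (2,0.4) {$e_2$};
\node[above] at (2.5,1) {$e_3$};
\end{tikzpicture}
\caption{A word $w$ of length $3$ in the square. The arc $J(w)$ contains
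one vertex $v$ and meets two sides. The orbits from $v$ which read $w$ fill
the shaded angle, bounded by two generalized diagonals.}
\label{f:unfold}
\end{figure}

\noindent{\bf Remark:} the set $\Lang(n)$ does not change if we allow only
orbits whose infinite continuations avoid the vertices. Indeed, all
unfoldings together have countably many vertices, and countably many
straight lines cannot cover the nonempty open set $C$.

\section{Proof of Theorem \ref{t:convex}}\label{s:proof}

Fix $n\ge1$. We count in two ways the set
$$E:=\{(v,w):\ v\text{ is a vertex of }Q,\ w\in\Lang(n),\ v\in J(w)\}.$$

\emph{First count.} Fix $w$, and suppose that $J(w)$ contains $k$ vertices.
By Lemma \ref{l:convex}(a) they cut $J(w)$ into $k+1$ open arcs, lying in
$k+1$ different sides. By (\ref{e:ext}) there are thus exactly $k+1$ sides
$a$ with $aw\in\Lang(n+1)$. Summing over $w$ gives
$$p(n+1)=\#E+p(n).$$

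\emph{Second count.} Fix $v$, and let $d(v)$ be the number of generalized
diagonals of length $1,\dots,n$ which start at $v$. This number is finite:
a diagonal unfolds to a segment, so it is determined by its two ends and
the sequence of sides it hits. The directions which point from $v$ into the
interior of $Q$ form an open interval. Remove from it the directions of
these diagonals. What is left is a set $U$ with exactly $d(v)+1$ connected
components.

The orbit leaving $v$ in a given direction either stops at a vertex within
$n$ links or reads a word of length $n$. So $U$ is the set of directions in
which a word of length $n$ is read. By Lemma \ref{l:convex}(b), $U$ is a
disjoint union of nonempty open intervals, one for each $w$ with
$(v,w)\in E$. These intervals must be the components of $U$. Summing over
$v$ gives
$$\#E=\sum_v\big(d(v)+1\big)=N_c(n).$$

Therefore $p(n+1)-p(n)=N_c(n)$ for all $n\ge1$. Since $p(1)=r=N_c(0)$, the
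theorem follows. \qed

\section{Proof of Theorem \ref{t:simple}}\label{s:simple}

When $Q$ is not convex, $J(w)$ need not be connected. However, Section
\ref{s:proof} used convexity only to obtain the following two statements,
so it is enough to prove them.

\begin{lemma}\label{l:simple}
Let $Q$ be a simple polygon and let $w\in\Lang(n)$.
\begin{enumerate}
\item[(a)] The number of sides $a$ with $aw\in\Lang(n+1)$ is one more than
the number of vertices in $J(w)$.
\item[(b)] For each vertex $v\in J(w)$, the initial directions of the
orbits which start at $v$ and read $w$ form an open interval.
\end{enumerate}
\end{lemma}

\begin{proof}
Triangulate $Q$ by chords, without adding vertices, and call the open
chords and the sides \emph{edges}. Each chord cuts $Q$ in two, and a link
crosses it at most once. So a link from $w_k$ to $w_{k+1}$ crosses exactly
the chords which separate these sides, in an order determined by the two
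sides. Hence all orbits which read $w$ unfold, from $w_1$ to $w_n$, along
the same chain of triangles. We argue as in Lemma \ref{l:convex}, with these
triangles in place of the $Q_k$ and with $w_1$ vertical. The orbits which
read $w$ then correspond to the points of a nonempty open convex set $C$ in
the $(\alpha,\beta)$-plane.

We now follow the lines in $C$ backwards from $w_1$. Arrange the edges in a
tree with root $w_1$, as follows. If $e$ is the root, let $\Delta(e)$ be the
triangle adjacent to it. If $e$ is a chord, let $\Delta(e)$ be the adjacent
triangle on the far side from $w_1$. The children of $e$ are the other two
edges $e',e''$ of $\Delta(e)$, and $v(e)$ denotes their common vertex. The
leaves of this tree are the sides other than $w_1$. The map
$e\mapsto v(e)$ is injective, because $v(e)$ is not a vertex of any other
triangle which is at most as far from the root as $\Delta(e)$.

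Let $C(e)$ be the set of lines in $C$ which, followed backwards from $w_1$,
reach $e$ through the edges on the path from the root to $e$. In particular
$C(w_1)=C$. If $e$ is not a leaf, a line in $C(e)$ next meets $e'$, $v(e)$
or $e''$, according as $v(e)$ lies on one side of it, on it, or on the
other side. Thus the straight line of the $(\alpha,\beta)$-plane which
consists of the graphs through $v(e)$ splits $C(e)$ into $C(e')$, a slice
$S(e)$, and $C(e'')$. By induction every $C(e)$ is open and convex. So if
$C(e)\neq\emptyset$, there are two possibilities:
\begin{itemize}
\item $S(e)$ is empty, and exactly one of $C(e')$, $C(e'')$ is nonempty;
\item $S(e)$ is a nonempty open interval, and $C(e')$, $C(e'')$ are both
nonempty.
\end{itemize}

Every orbit which reads $w$, followed backwards from $w_1$, descends the
tree until it reaches its starting point, which is either on a leaf or one
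of the $v(e)$. Hence $S(e)$ corresponds to the set of all orbits which
start at $v(e)$ and read $w$. This proves (b).

The edges with $C(e)\neq\emptyset$ form a subtree. By (\ref{e:ext}) its
leaves are the sides $a$ with $aw\in\Lang(n+1)$, and its nodes with two
children correspond bijectively to the vertices in $J(w)$. A finite rooted
tree in which every node has at most two children has one more leaf than it
has nodes with two children. This proves (a).
\end{proof}

\end{document}
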